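# Generic uniqueness and sharp convergence rates for a nonconvex rate-independent PDE

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Consider the scalar equation
$$\varepsilon\,\partial_tu+\alpha\,\mathrm{Sign}(\partial_tu)-\Delta u+W'(u)\ni \ell(t,x)\quad\text{in }Q=(0,T)\times\Omega,\qquad u|_{\partial\Omega}=0,\tag{1}$$
with $W$ nonconvex. For $\alpha>0$ it is the model problem of rate-independent evolution [9, 11, 15]. For $\alpha=0$ it is a singularly perturbed gradient flow [1]. Solutions develop jumps as $\varepsilon\to0$. The associated scheme with time step $\tau$ is
$$U_n\in\operatorname*{argmin}_U\int_\Omega\tfrac12|\nabla U|^2+W(U)-\ell(t_n)U+\alpha|U-U_{n-1}|+\tfrac\mu2|U-U_{n-1}|^2 .\tag{2}$$

For $\alpha>0$, subsequences of (2) converge to *energetic* solutions if $\mu=0$ [10], and to *visco-energetic* (VE) solutions if $\mu>0$ is fixed [13]. Subsequences of (1), or of (2) with $\mu\to\infty$ and $\mu\tau\to0$, converge to *balanced viscosity* (BV) solutions [9].

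These compactness results leave three questions open. Is the solution unique? Does the limit depend on the approximation (a question raised for (1) in [15])? How fast is the convergence?

**Previous results.**

- Uniqueness and error estimates are known under global or local uniform convexity, which excludes jumps [8, 10, 14]. Without convexity, uniqueness can fail, and convergence of subsequences has been described as "all one can expect" [2].
- For one degree of freedom, the solutions are characterized in [12, 16]. In general, VE solutions are known to approach BV solutions along subsequences as $\mu\to\infty$ [17].
- Order arguments give an ordered pair of energetic solutions [7] and comparison principles for viscosity solutions [6], where the nonconvex example is an ODE. Collins and Feldman [5] classify the limits of the energetic scheme in a droplet model with piecewise monotone scalar forcing.
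- For $\alpha=0$, Agostiniani, Rossi and Savaré [1] obtain convergent subsequences in Hilbert spaces under conditions on the critical set, which are generic for $C^3$ Fredholm energies. Zanini [19] obtains full convergence in finite dimensions under transversality conditions.

**New results.** We answer the three questions for (1) in every space dimension. The load may depend on $x$ and need not be monotone, and nothing is assumed about critical points. Replace $\ell$ by $\ell+c$ with $c\in\mathbb R$, and start from a state that is stable for $\ell(0)$. Then, for all but countably many $c$:

1. Energetic, VE and BV solutions are each unique up to countably many times. This covers all solutions, not only limits of approximations.
2. The whole families (1) and (2) converge, also when $\alpha=0$.
3. If $W''\ge-\lambda$, the VE solution equals the BV solution for every $\mu\ge\lambda$. So $\mu\to\infty$ is not needed.

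For almost every $c$, the $L^1(Q)$ errors are $O(\sqrt\varepsilon)$ for (1) and $O(\tau+\sqrt{\mu\tau})$ for (2), jumps included. These rates are optimal, and the exceptional set cannot be removed. The proofs use order, so they do not cover vector-valued $u$.

**Method.** The key idea comes from Minotti's one-dimensional analysis [12, §§3.1–3.2]. He expresses stability through one-sided global slopes with a viscous correction, and uses a reverse triangle inequality to show that a minimizing step cannot skip a stable point. We prove a version of this for functions and extend it to entire evolutions. We then let two evolutions serve alternately as barriers for each other.

Deducing convergence from comparison is in the spirit of [3]. Deducing generic uniqueness from strict comparison is the familiar argument that only countably many level sets can fatten.

## 2. Setting and theorems

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, $\alpha\ge0$ and $\lambda>0$. Assume that
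$$W\in C^1(\mathbb R),\qquad W'(r)+\lambda r\ \text{ is nondecreasing},\qquad W'(r)\to\pm\infty\ \text{ as }r\to\pm\infty .$$
A *load* is a function $\ell\in C^1([0,T];L^\infty(\Omega))$. Inequalities between functions hold almost everywhere. For $f\in L^\infty$, $v\in H^1_0$ and $\mu\ge0$, put
$$E_f(v)=\int\tfrac12|\nabla v|^2+W(v)-fv,\qquad \sigma_f(v)=\Delta v-W'(v)+f,\qquad D_\mu(r)=\alpha|r|+\tfrac\mu2r^2,$$
$$M_\mu(f;u)=\operatorname*{argmin}_v\Big(E_f(v)+\int D_\mu(v-u)\Big),\qquad S_\mu(f)=\{u:u\in M_\mu(f;u)\}.$$

Minimizers exist by the direct method. Elements of $S_\mu(f)$ are called *stable*. The $L^2$-subdifferential of $E_f$ at $v$ is $\{-\sigma_f(v)\}$ if $\Delta v,W'(v)\in L^2$, and is empty otherwise. For $\mu\ge\lambda$ the minimization is convex, so
$$S_\mu(f)=S_\lambda(f)=\{v:|\sigma_f(v)|\le\alpha\}.$$
For $\mu<\lambda$ we have $S_\mu(f)\subset S_\lambda(f)$.

Fix $\nu\in[0,\lambda]$. A **process of type $\nu$**, with load $\ell$ and **mesh** $\rho$, is a map $X$ on $[0,T)$ with $X(0)\in H_0^1\cap L^\infty$, of one of three kinds.

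**Discrete.** Take a partition with steps at most $\tau$, a number $\mu$ with $\min(\mu,\lambda)=\nu$, and any $U_n\in M_\mu(\ell(t_n);U_{n-1})$. Set $X=U_n$ on $[t_n,t_{n+1})$ and $\rho=\tau+\sqrt{\mu\tau}$.

**Viscous** (for $\nu=\lambda$). Here $\rho=\sqrt\varepsilon$, and $X\in H^1(0,T;L^2)\cap L^\infty(0,T;H^1_0)$ is a strong solution of (1):
$$\varepsilon\,\partial_tX=\beta(\sigma_{\ell(t)}(X)),\qquad\beta(s)=\operatorname{sign}(s)\,(|s|-\alpha)^+ .$$

**Rate-independent** (for $\alpha>0$). Here $\rho=0$, $X(0)=u(0)$ and $X(t)=u(t+)$ for $t>0$, where $u\in BV([0,T];L^1)$ satisfies the following two conditions.

(S1) For $s<t$ outside a countable set, $u(t)\in S_\nu(\ell(t))$ and
$$E_{\ell(t)}(u(t))+\alpha\|u(t)-u(s)\|_1\le E_{\ell(s)}(u(s))-\int_s^t\langle\partial_t\ell,u\rangle .\tag{3}$$

(S2) Let $t<T$ and $u(t-)\ne u(t+)$, where $u(0-)=u(0)$, and put $f=\ell(t)$. There are a compact set $A\subset\mathbb R$ and a continuous map $\theta:A\to L^2$ going from $u(t-)$ to $u(t+)$, with
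$$E_f(\theta(r'))+\alpha\|\theta(r')-\theta(r)\|_1\le E_f(\theta(r))\qquad(r<r').\tag{4}$$
Moreover, one of the following holds.

- (VE) For some $\mu$ with $\min(\mu,\lambda)=\nu$, we have $\theta(r)\in M_\mu(f;\theta(r^-))$ for all $r>\min A$. Here $r^-=\sup(A\cap(-\infty,r))$.
- (BV) $\nu=\lambda$ and $A$ is an interval. On each compact interval contained in $\{r:\theta(r)\notin S_\lambda(f)\}$, the curve $\theta$ is a monotone reparametrization of a viscous solution with $\varepsilon=1$ and constant load $f$.

The standard notions of solution satisfy (S1) by their stability conditions and energy balances. They satisfy (S2) for the following reasons.

- For energetic solutions, take $\mu=0$ and a two-point set $A$.
- For VE solutions, (S2) is the existence and characterization of optimal transitions [13, §3], restated in [12, §2.3].
- For BV solutions, [9, §3] provides a transition on each subarc of which the energy drop equals $\alpha$ times the $L^1$-length plus $\int\|\beta(\sigma)\|_2\|\theta'\|_2$. On the unstable set it is locally absolutely continuous in $L^2$, and the chain rule gives $\langle\sigma,\theta'\rangle=\alpha\|\theta'\|_1+\|\beta(\sigma)\|_2\|\theta'\|_2$. Hence $\theta'$ is a nonnegative multiple of $\beta(\sigma)$. The time change $ds=\|\theta'\|_2\,dr/\|\beta(\sigma)\|_2$ gives (BV).

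Existence of these solutions is proved in [9, 10, 13] and is not used below.

**Theorem 1 (comparison).** Given $K\ge1$ and $L>0$, there is $C=C(\Omega,W,\lambda,\alpha,K,L)$ with the following property. Let $X,Y$ be processes of type $\nu$ with meshes at most $\rho$, whose loads $\ell_1,\ell_2$ satisfy
$$|\ell_i|\le K-1,\qquad|\partial_t\ell_i|\le L,\qquad\ell_2-\ell_1\ge\eta,\qquad C\rho<\eta\le1 .$$
Suppose that $X(0)\le w_0\le Y(0)$ for some $w_0\in S_\nu(g_0)$, where $|g_0|\le K$ and either $g_0\ge\ell_1(0)+\eta/2$ or $g_0\le\ell_2(0)-\eta/2$. Then for each $t\in(C\rho,T)$,
$$X(t)\le w\le Y(t)\quad\text{for some }w\in S_\nu(g)\text{ with }\ell_1(t)-\eta\le g\le\ell_2(t)+\eta .$$

**Theorem 2 (uniqueness and rates).** Let $\ell$ be a load and $u_0\in S_\nu(\ell(0))$. There are bounded functions $u^c$ on $Q$, nondecreasing in $c\in\mathbb R$, and an at most countable set $\mathcal N\subset\mathbb R$ with the following properties. Here $X$ is any process of type $\nu$ with $X(0)=u_0$, load $\ell+c$ and mesh $\rho$.

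(a) For every $c$, we have $u^{c-\eta}(t)\le X(t)\le u^{c+\eta}(t)$ whenever $C\rho<\eta\le1$ and $C\rho<t<T$. The constant $C$ is locally uniform in $c$.

(b) Let $c\notin\mathcal N$. For almost every $t$, we have $u^c(t)\in S_\nu(\ell(t)+c)$, and $\|X(t)-u^c(t)\|_\infty\to0$ as $\rho\to0$, uniformly in $X$. If $\rho=0$, then $X=u^c$ almost everywhere.

(c) $\|X-u^c\|_{L^1(Q)}\le H(c)\rho$ for almost every $c$, with a function $H$ that is locally in weak $L^1$.

(d) If $\partial_t\ell\ge\kappa>0$, then $\mathcal N\cap(0,\infty)=\emptyset$, and (c) holds for all $c>0$ with $H$ locally bounded.

Statements 1–3 of the introduction follow from (b). Indeed, two functions of bounded variation that agree almost everywhere agree outside a countable set.

**Theorem 3 (unstable initial data).** Let $u_0\in H^1_0$ satisfy only $\Delta u_0\in L^\infty$. Then (a)–(c) hold for viscous solutions with $\varepsilon\le1$, with $\rho=\varepsilon^{1/3}$.

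**Theorem 4 (sharpness).** There are smooth examples with $d=1$ and $u_0\in S_\nu(\ell(0))$ of each of the following.

(i) $\alpha=1$, and for $c=0$ there is a continuum of continuous solutions.

(ii) $\alpha=1$, and the error in Theorem 2(c) is of exact order $\rho$ for all $|c|<1/2$.

(iii) $\alpha=0$, and for $c=0$ no sequence of viscous solutions with $\varepsilon\to0$ converges in $L^1(Q)$.

Each one-sided statement below has a mirror image under $u\mapsto-u$, which we use freely.

## 3. Minimizing steps

Fix $\Lambda$ such that $\pm W'(r)\ge K+\alpha+1$ for $\pm r\ge\Lambda$. For forces bounded by $K$ we have three elementary facts.

*Bounds.* If $|u|\le\Lambda$, then every $v\in M_\mu(f;u)$ satisfies $|v|\le\Lambda$, by truncation. Stable states also satisfy $|v|\le\Lambda$: test $|\sigma_f(v)|\le\alpha$ with $(\pm v-\Lambda)^+$. Hence their Laplacians are uniformly bounded.

*Interpolation.* If $y$ is a difference of two stable states, then
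$$\|y\|_\infty\le C\|y\|_1^{2/(d+2)},\qquad\|\nabla y\|_2^2\le C\|y\|_1 .\tag{5}$$
For the first bound, write $y=e^{s\Delta}y-\int_0^se^{r\Delta}\Delta y\,dr$, use $\|e^{s\Delta}\|_{1\to\infty}\le Cs^{-d/2}$, and optimize in $s$. The second is integration by parts.

*Closedness.* By lower semicontinuity, the relation $v\in M_\mu(f;u)$ is closed under $L^2$ convergence of $u,v$ and weak-$*$ convergence of $f$.

Let $w\in H^1_0$ be bounded below. We call $w$ an **upper barrier**, and write $w\in B_\mu(g)$, if
$$I_g(w,z):=\int\nabla w\cdot\nabla z+\tfrac12|\nabla z|^2+W(w+z)-W(w)-gz+D_\mu(z)\ \ge0\qquad\text{for all }0\le z\in H_0^1.$$
The integral is well defined in $(-\infty,\infty]$, because $W'$ is bounded below on right half-lines. This condition is the analogue of Minotti's slope inequality $W'_{\mathsf{ir},\delta}(w)\ge g-\alpha$.

We have $S_\mu(g)\subset B_\mu(g)$, and $B_\mu(g)$ grows when $\mu$ increases or $g$ decreases. A bounded upper barrier satisfies $\sigma_g(w)\le\alpha$ in the weak sense.

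**Lemma 5.** Let $v\in M_\mu(f;u)$.

(a) If $u\le\tilde u$, $f<\tilde f$ and $\tilde v\in M_\mu(\tilde f;\tilde u)$, then $v\le\tilde v$.

(b) (No skipping.) If $u\le w\in B_\mu(g)$ and $g\ge f$, then $v\wedge w\in M_\mu(f;u)$. If $g>f$, then $v\le w$.

(c) $v\in S_\mu(f-\mu(v-u))$.

(d) Let $w\in B_\mu(g)$, $\delta>0$ and $0\le q\in H^1_0$, with $-\Delta q\ge\lambda q-\delta$. Then $w+q\in B_\mu(g-\delta)$.

*Proof.* Let $J$ and $\tilde J$ be the functionals minimized by $v$ and $\tilde v$.

(a) This is Topkis's argument [18]. Add $J(v)\le J(v\wedge\tilde v)$ and $\tilde J(\tilde v)\le\tilde J(v\vee\tilde v)$. The gradient and $W$ terms cancel. On $\{v>\tilde v\}$, convexity gives
$$D_\mu(v-u)-D_\mu(\tilde v-u)\ge D_\mu(v-\tilde u)-D_\mu(\tilde v-\tilde u).$$
Hence $\int(\tilde f-f)(v-\tilde v)^+\le0$.

(b) Let $z=(v-w)^+$. On $\{z>0\}$ we have the reverse triangle inequality $D_\mu(v-u)\ge D_\mu(w-u)+D_\mu(z)$. Therefore
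$$0\ge J(v)-J(v\wedge w)\ge I_g(w,z)+\int(g-f)z\ge\int(g-f)z .$$

(c) Insert $D_\mu(v+z-u)-D_\mu(v-u)\le D_\mu(z)+\mu(v-u)z$ into $J(v+z)\ge J(v)$.

(d) Semiconvexity gives $W(w+q+z)-W(w+q)\ge W(w+z)-W(w)-\lambda qz$. Hence
$$I_{g-\delta}(w+q,z)\ge I_g(w,z)+\int\nabla q\cdot\nabla z-(\lambda q-\delta)z\ge0.\qquad\square$$

**Lemma 6.** Let $|f|,|g|\le K$, $V_0\in S_\lambda(g)$, and $V_j\in M_\mu(f;V_{j-1})$ for $1\le j\le n$. Put $z_j=V_j-V_{j-1}$. Then, with $C$ independent of $\mu$ and $n$,
$$\sum_j\|z_j\|_\infty\le C\Big(1+\sum_j\|z_j\|_1\Big),\qquad\mu\sum_j\|z_j\|_\infty^2\le C .$$

*Proof.* Put $z_0=0$, $f_0=g$ and $f_j=f$ for $j\ge1$. The Euler–Lagrange equations read $\sigma_{f_j}(V_j)=\xi_j+\mu z_j$, with $\xi_j\in\alpha\,\mathrm{Sign}(z_j)$. Subtracting consecutive equations gives
$$(\mu-\Delta)z_j=\mu z_{j-1}-(\xi_j-\xi_{j-1})-\big(W'(V_j)-W'(V_{j-1})\big)+f_j-f_{j-1}.$$
Let $b_j=\mu|z_{j-1}|+\lambda|z_j|+2K\mathbf 1_{j=1}$. The right side is at most $b_j$ on $\{z_j>0\}$ and at least $-b_j$ on $\{z_j<0\}$. Testing with $(\pm z_j-(\mu-\Delta)^{-1}b_j)^+$ yields $|z_j|\le(\mu-\Delta)^{-1}b_j$. By induction,
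$$|z_j|\le\lambda\sum_{i=1}^jG_{j-i}|z_i|+2K\,G_{j-1}1,\qquad G_k=\mu^k(\mu-\Delta)^{-k-1}=\int_0^\infty e^{-\mu s}\frac{(\mu s)^k}{k!}e^{s\Delta}\,ds .$$

If $0\le1/p-1/q\le1/d$, then $\|e^{s\Delta}\|_{p\to q}\le Cs^{-1/2}e^{-s/C}$. Hence $\sum_k\|G_k\|_{p\to q}\le C$, uniformly in $\mu$. The numbers $e_j=\|G_{j-1}1\|_\infty$ satisfy $\sum e_j\le C$ and $\mu e_j\le1$, so $\mu\sum e_j^2\le C$.

Apply Young's convolution inequality $d$ times, passing from $p=1$ to $p=\infty$. For $r=1,2$ we obtain
$$\sum\|z_j\|_\infty^r\le C\sum\|z_j\|_1^r+C\sum e_j^r .$$
The case $r=1$ is the first claim. The second follows from the case $r=2$ and from $\frac\mu2\sum\|z_j\|_2^2\le E_f(V_0)-\inf E_f\le C$. $\square$

## 4. An obstacle functional

To measure how far a function lies above a barrier, define on $L^2$ the convex, lower semicontinuous functional
$$F(y)=\inf\{\tfrac12\|\nabla q\|_2^2:\ q\in H_0^1,\ q\ge y\}.$$
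It vanishes exactly when $y\le0$. For $y\in H_0^1$, let $p=p(y)$ be the minimizer. Then $-\Delta p\ge0$ and $\|\nabla p\|_2\le\|\nabla y\|_2$. By truncation, $0\le p\le\|y^+\|_\infty$.

We need the Lewy–Stampacchia inequality. If $-\Delta y\le h$ weakly, with $h\in L^2$, then $m=-\Delta p$ satisfies
$$0\le m\le h^+\mathbf 1_{\{p=y\}},\qquad m\in\partial F(y).\tag{6}$$
To prove it, let $\hat p$ minimize $\frac12\|\nabla q\|_2^2+\int h^+(y-q)^+$. Then $-\Delta\hat p$ lies between $0$ and $h^+$, equals $h^+$ on $\{\hat p<y\}$, and vanishes on $\{\hat p>y\}$. Testing with $(y-\hat p)^+$ gives $\hat p\ge y$, so $\hat p=p$. Finally, for any $q\ge\tilde y$,
$$\tfrac12\|\nabla q\|_2^2-F(y)\ge\int m(q-p)\ge\int m(\tilde y-y),$$
which shows that $m\in\partial F(y)$.

**Lemma 7.** Let $y\in H^1(s_0,s_1;L^2)\cap L^\infty(s_0,s_1;H_0^1)$ with $y(s_0)\le0$, and let $\zeta\in L^2(s_0,s_1;L^2)$. Suppose that, at almost every time,
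$$\varepsilon\,\partial_ty\le\zeta^+,\qquad-\Delta y\le b-\zeta,$$
for some $b\in L^2$ with $b\le\lambda y$ on $\{y\ge0\}$. Then $y\le0$.

*Proof.* By (6), $0\le m\le(\lambda p-\zeta)^+$. The chain rule for convex functionals [4, Lemme 3.3] and Poincaré's inequality give
$$\varepsilon\frac{d}{dt}F(y)\le\int(\lambda p-\zeta)^+\zeta^+\le\lambda^2\|p\|_2^2\le CF(y).$$
Apply Gronwall's lemma. $\square$

In particular, viscous solutions are unique: take $y=u-\tilde u$, $\zeta=\sigma(u)-\sigma(\tilde u)$ and $b=W'(\tilde u)-W'(u)$. For fixed $\varepsilon$, the scheme with uniform step $\tau\to0$ and $\mu=\varepsilon/\tau$ has subsequences that converge in $L^2$, at every time, to a viscous solution (see [9, §2] and its references). Thus **every viscous process is a limit of discrete ones**.

**Lemma 8.** Let $\delta>0$ and $y_n\to0$ in $H_0^1$. For large $n$ there are $q_n\ge y_n^+$ with $-\Delta q_n\ge\lambda q_n-\delta$ and $q_n\to0$ in $H_0^1$.

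*Proof.* Put $p_n=p(y_n)$ and $\mathcal Tq=p_n+(-\Delta)^{-1}(\lambda q-\delta)^+$. This map preserves order. Since $(\lambda q-\delta)^+\le C_\delta|q|^{1+1/d}$, Sobolev's inequality gives
$$\|\nabla\mathcal Tq\|_2\le\|\nabla p_n\|_2+C\|\nabla q\|_2^{1+1/d}.$$
For large $n$, the map $\mathcal T$ therefore preserves the ball of radius $2\|\nabla p_n\|_2$. The iterates of $p_n$ increase, and converge in $L^2$ to a fixed point $q_n$ in that ball. $\square$

## 5. Solutions do not cross barriers

Say that a pair $(v,v')$ **respects barriers at $f$** if $v\le w$ implies $v'\le w$ for every bounded $w\in B_\nu(g)$ with $\operatorname{ess\,inf}(g-f)>0$. This relation is transitive.

**Lemma 9.** Let $u:[a,b]\to L^1$ be right-continuous and of bounded variation. Suppose that $u(t)\in S_\lambda(\ell(t))$ and (3) hold at all times, and that each pair $(u(t-),u(t))$ respects barriers at $\ell(t)$. Let $w\in B_\nu(g)$ be bounded, with $g-\ell\ge2\delta>0$ on $[a,b]$. If $u(a)\le w$, then $u\le w$ on $[a,b]$.

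*Proof.* Let $t_*=\sup\{t:u\le w\text{ on }[a,t]\}$. The hypothesis on jumps gives $u(t_*)\le w$. Suppose that $t_*<b$. By (5) and right-continuity,
$$\lambda\|(u-w)^+\|_\infty\le\delta\quad\text{on some interval }[t_*,t^*],\ t^*>t_* .$$
We show that $F(u-w)=0$ on this interval, which contradicts the definition of $t_*$.

*Jumps.* Let $t\in(t_*,t^*]$ and $p=p(u(t-)-w)$. Then $-\Delta p\ge0\ge\lambda p-\delta$. By Lemma 5(d), $w+p$ is a bounded element of $B_\nu(g-\delta)$. It lies above $u(t-)$, hence above $u(t)$. Thus
$$F(u(t)-w)\le F(u(t-)-w).\tag{7}$$

*Intervals of small variation.* Let $t_*\le s<t\le t^*$ and $V=\mathrm{Var}_{L^1}(u;[s,t))$, with $V\le\kappa$ and $t-s\le\kappa$. Put
$$v_0=u(s),\quad v_1=u(t-),\quad z=v_1-v_0,\quad\sigma_0=\sigma_{\ell(s)}(v_0),\quad\sigma_1=\sigma_{\ell(t)}(v_1).$$
Then $|\sigma_i|\le\alpha$, and by (5) inequality (3) holds with $v_1$ in place of $u(t)$. The trapezoidal rule is exact for the quadratic terms, so
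$$E_{\ell(t)}(v_1)-E_{\ell(s)}(v_0)=-\int\frac{\sigma_0+\sigma_1}2\,z-\Big\langle\ell(t)-\ell(s),\frac{v_0+v_1}2\Big\rangle+R .$$
Here $|R|\le\omega(\|z\|_\infty)V$, where $\omega$ is the modulus of continuity of $W'$ on $[-\Lambda,\Lambda]$. The load term differs from the one in (3) by at most $L\kappa V$.

Since $\alpha|z|-\sigma_0z\ge0$, we deduce from (3) and (5) that
$$\int\alpha|z|-\sigma_1z\le o(1)\,V,$$
where $o(1)\to0$ as $\kappa\to0$, uniformly in $s$ and $t$.

Now $y=v_1-w$ satisfies $-\Delta y\le\alpha-\sigma_1+W'(w)-W'(v_1)-2\delta$. On $\{p(y)=y\}$ we have $W'(w)-W'(v_1)\le\lambda p(y)\le\delta$. So (6) gives $0\le m\le\alpha-\sigma_1$, and
$$F(v_1-w)-F(v_0-w)\le\int mz\le\int(\alpha-\sigma_1)z^+\le o(1)\,V.\tag{8}$$

*Conclusion.* For $t\le t^*$, split $[t_*,t)$ into finitely many half-open intervals of length and variation at most $\kappa$. This is possible because $u$ is right-continuous with bounded variation. Summing (7) and (8) gives $F(u(t)-w)\le o(1)\mathrm{Var}(u)$. Let $\kappa\to0$. $\square$

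**Lemma 10.** In (S2), the pair $(u(t-),u(t+))$ respects barriers at $f=\ell(t)$.

*Proof.* By closedness, $Z=\{r\in A:\theta(r)\in S_\nu(f)\}$ is compact and contains $\max A$. Call $(r_0,r_1)$ a *gap* if $r_0<r_1$, $r_0\in Z\cup\{\min A\}$, $r_1\in Z$, and $Z\cap(r_0,r_1)=\emptyset$.

We first show that the endpoint states of a gap respect barriers. Let $\theta(r_0)\le w\in B_\nu(g)$, with $w$ bounded and $g-f\ge2\delta>0$.

Suppose that $s_n\downarrow r_0$ in $A$. By (4) and the lower semicontinuity of each term of $E_f$, we have $\theta(s_n)\to\theta(r_0)$ strongly in $H^1_0$. Lemma 8 then gives $q_n\ge0$ with
$$\theta(s_n)\le w+q_n,\qquad-\Delta q_n\ge\lambda q_n-\delta,\qquad q_n\to0.\tag{9}$$

*Case (VE).* Let $r\in A\cap(r_0,r_1)$. Then $r^-<r$, since otherwise $\theta(r)$ would be stable. Iterate the map $r\mapsto r^-$.

If the iterates reach $r_0$ in finitely many steps, Lemma 5(b) gives $\theta(r)\le w$. Otherwise they form a strictly decreasing sequence $s_n$. Its limit lies in $Z$ by closedness, so it equals $r_0$. By (9) and Lemma 5(d),(b), we have $\theta(r)\le w+q_n$ for all large $n$. Again $\theta(r)\le w$.

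Finally, $\theta(r_1)\le w$ follows by continuity if $r_1^-=r_1$, and from Lemma 5(b) otherwise.

*Case (BV).* Let $r\in(r_0,r_1)$ and $s_n\downarrow r_0$. Parametrize $\theta$ on $[s_n,r]$ as a viscous solution. Lemma 7 applies with
$$y=\theta-w-q_n,\qquad\zeta=\sigma_f(\theta)-\alpha,\qquad b=W'(w)-W'(\theta)-\lambda q_n,$$
by (9) and $\sigma_g(w)\le\alpha$. Hence $\theta(r)\le w+q_n$. Let $n\to\infty$ and then $r\uparrow r_1$.

*The whole transition.* On $[\min Z,\max Z]$, define $\hat\theta(r)=\theta(\max(Z\cap(-\infty,r]))$. This curve is right-continuous and stable. By (4), it has bounded variation and satisfies (3) with the constant load $f$. Its jumps come from gaps, so Lemma 9 applies to it. If $\min A<\min Z$, combine this with the initial gap. $\square$

Lemmas 9 and 10 give the following property for rate-independent processes; here (S1) passes to right limits by closedness and (5). Lemma 5(b) gives it for discrete processes.

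**(P1)** If $X(s)\le w\in S_\nu(g)$ and $g-\ell\ge\delta>0$ on $[s,t]$, then $X(t)\le w$.

## 6. Proof of Theorem 1

It suffices to treat discrete and rate-independent processes. Indeed, a viscous process is a limit of discrete ones whose meshes tend to $\sqrt\varepsilon$. The conclusion passes to this limit, because the separating states are bounded in $H_0^1$ and stability is closed.

**Step 1: relaxing a barrier.** We claim that there is a constant $C_1$ with the following property, for $h>C_1\rho$, $3Lh\le1$ and $s+h<T$.

**(P2)** Let $X(s)\le w\in S_\nu(g)$, with $|g|\le K$ and $g\ge\ell_1(s)+3Lh$. Then there is $w'\in S_\nu(g')$ with
$$X(s+h)\le w'\le w,\qquad|g'-\ell_1(s)|\le3Lh .$$

For a rate-independent process, take $w'=X(s+h)$ and use (P1).

For a discrete process, let $n\ge h/(2\tau)$ be the number of nodes in $(s,s+h]$. Put $f=\ell_1(s)+2Lh$ and $V_0=w\in B_\mu(f)$. By Lemma 5(b),(c), we can choose inductively $V_j\in M_\mu(f;V_{j-1})$ such that, with $z_j=V_j-V_{j-1}$,
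$$V_j\le V_{j-1},\qquad V_j\in S_\mu(f+\mu|z_j|)\subset B_\mu(f).$$
Since $f>\ell_1$ on $[s,s+h]$, Lemma 5(a) gives $X(s+h)\le V_n$.

Monotonicity gives $\sum\|z_j\|_1\le2\Lambda|\Omega|$, so $\sum\|z_j\|_\infty\le C_0$ by Lemma 6. Take $C_1=\max(1,\sqrt{2C_0/L})$. Then some $j\le n$ satisfies
$$\mu\|z_j\|_\infty\le2C_0\mu\tau/h\le Lh .$$
Now $w'=V_j$ and $g'=f+\mu|z_j|$ satisfy (P2).

**Step 2: alternating barriers.** Put $C=\max(1,16L)\,C_1$. Given $t>C\rho$, choose an integer $k\ge1$ such that $h=t/k$ satisfies $C_1\rho<h\le\eta/(8L)$. This is possible because $\eta/(8L)>2C_1\rho$.

Consider the following statement at time $s$:

> $X(s)\le w\le Y(s)$ for some $w\in S_\nu(g)$ with $|g|\le K$, and either $g\ge\ell_1(s)+3Lh$ or $g\le\ell_2(s)-3Lh$.

It holds at $s=0$ by hypothesis. Suppose that it holds at $s$ with the first alternative. By (P2), there is $w'\in S_\nu(g')$ with
$$X(s+h)\le w'\le w\le Y(s).$$
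For $r\in[s,s+h]$ we have
$$g'\le\ell_1(r)+4Lh\le\ell_2(r)-4Lh .$$
So $w'$ is a strict lower barrier for $Y$, and the mirror image of (P1) gives $w'\le Y(s+h)$. The statement therefore holds at $s+h$ with the second alternative.

Symmetrically, the second alternative at $s$ gives the first at $s+h$. After $k$ steps we reach time $t$. The last force is within $4Lh\le\eta$ of $\ell_1(t)$ or of $\ell_2(t)$. $\square$

## 7. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Let $X,Y$ start at $u_0$, with loads $\ell+c$ and $\ell+c'$, and put $\eta=c'-c>0$. Either $c\le-\eta/2$ or $c'\ge\eta/2$. So Theorem 1 applies with $w_0=u_0$ and $g_0=\ell(0)$. With $C$ locally uniform in $c,c'$, it gives:

$(*)$ If $C\rho<\eta\le1$ and $C\rho<t<T$, then $X(t)\le w\le Y(t)$ for some $w\in S_\nu(g)$ with $|g-\ell(t)-c|\le2\eta$.

All these processes are bounded, locally uniformly in $c$.

(a) For each $c$, fix discrete processes $X_n^c$ with meshes tending to zero. Set $u^c=\liminf_nX_n^c$. By $(*)$, the family $u^c$ is nondecreasing in $c$. Comparing $X$ with $X_n^{c\pm\eta}$ gives (a).

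(b) Let $\mathcal N$ be the set of discontinuities of the nondecreasing function $\Phi(c)=\int_Qu^c$. It is at most countable. For $c\notin\mathcal N$, monotone convergence gives
$$\|u^{c+\eta}(t)-u^{c-\eta}(t)\|_1\to0\quad\text{as }\eta\downarrow0,\quad\text{for almost every }t.$$
Fix such a $t$. Apply $(*)$ to the pairs $X_n^{c\pm2\eta},X_n^{c\pm3\eta}$ with $n$ large, and use (a). We obtain stable states $w_\eta^\pm$, whose forces tend uniformly to $\ell(t)+c$, such that
$$u^{c-4\eta}(t)\le w^-_\eta\le u^{c-\eta}(t)\le u^{c+\eta}(t)\le w^+_\eta\le u^{c+4\eta}(t).$$
By (5), $\|w_\eta^+-w_\eta^-\|_\infty\to0$. Both $u^c(t)$ and, for small $\rho$, $X(t)$ lie between $w_\eta^-$ and $w_\eta^+$. This proves the convergence. Closedness gives the stability of $u^c(t)$.

(c) Put
$$H_0(c)=\sup_{0<\eta\le1}\frac{\Phi(c+\eta)-\Phi(c-\eta)}{\eta}.$$
By the Hardy–Littlewood inequality for the measure $d\Phi$, this function is locally in weak $L^1$. If $C\rho<1$, integrate (a) and let $\eta\downarrow C\rho$. The times $t\le C\rho$ contribute $O(\rho)$, so
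$$\|X-u^c\|_{L^1(Q)}\le C'(1+H_0(c))\rho$$
whenever $H_0(c)<\infty$. If $C\rho\ge1$, this follows from boundedness.

(d) Let $c>0$, let $\eta\in(0,c)$ be small, and put $h=3\eta/\kappa$. The shifted process $Y=X_n^{c-\eta}(\cdot+h)$ has load at least $\ell+c+2\eta$. The mirror image of (P1) gives $u_0\le Y(0)$.

Apply Theorem 1 to $X_n^{c+\eta}$ and $Y$, with $w_0=u_0$ and $g_0=\ell(0)$. It yields $u^{c+\eta}(t)\le u^{c-\eta}(t+h)$ for $0<t<T-h$. Integrating gives
$$\Phi(c+\eta)-\Phi(c-\eta)\le2\Lambda|\Omega|h .$$
So $\Phi$ is locally Lipschitz on $(0,\infty)$. $\square$

**Proof of Theorem 3.** The proofs of (a)–(c) used only $(*)$ and boundedness, and the reference processes $X_n^c$ may be taken viscous. So it suffices to prove $(*)$ for viscosities $\varepsilon,\varepsilon'$, with $\rho=h:=\max(\varepsilon,\varepsilon')^{1/3}$.

Note that $u_0$ is bounded and stable for the bounded force $W'(u_0)-\Delta u_0$. Approximate the two solutions by discrete processes $X,Y$ with a common large $\mu$ and steps $\tau=\varepsilon/\mu$, $\tau'=\varepsilon'/\mu$. Put
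$$f=\ell(0)+\frac{c+c'}2,\qquad n=\Big\lfloor\frac h{\max(\tau,\tau')}\Big\rfloor\ge\frac\mu{2h^2}.$$
Let $V_0=u_0$ and $V_j\in M_\mu(f;V_{j-1})$. By the second estimate of Lemma 6, some $j\le n$ satisfies
$$\mu\|z_j\|_\infty\le C\sqrt{\mu/n}\le C_2h .$$

Assume that $\eta\ge8\max(C_2,L)h$. Lemma 5(a) gives $X(j\tau)\le V_j\le Y(j\tau')$. Lemma 5(c) gives $V_j\in S_\lambda(g)$, with
$$\ell(t)+c+\eta/4\le g\le\ell(t)+c'-\eta/4\qquad\text{for }t\le h .$$
By (P1), $X(h)\le V_j\le Y(h)$. Apply Theorem 1 on $[h,T)$, with gap $\eta/2$ and meshes at most $2h$. Then let $\mu\to\infty$. $\square$

## 8. Proof of Theorem 4

Take $\Omega=(0,\pi)$, $\varphi=\sin x$, $u_0=0$ and $W'(r)=-r+\chi(r)$. Here $\chi$ is smooth, odd, nondecreasing and superlinear, and vanishes exactly on $[-1,1]$. Then $\lambda=1$, and $E_0$ is convex and minimal at $0$. In particular, $S_\nu(f)$ does not depend on $\nu$.

**(i)** Let $\alpha=1$ and $\ell\equiv1$. Let $a:[0,T]\to[0,1]$ be continuous and nondecreasing, with $a(0)=0$. Then $u=a(t)\varphi$ has $\sigma_1(u)=1$ and satisfies the energy balance. So it is an energetic, VE and BV solution.

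**(ii)** Let $\alpha=1$, $T=2$, $\ell(t)=t$, $|c|<1/2$ and $t_c=1-c$. We have $0\in S_\nu(1)\cap S_\nu(-1)$. Hence every process vanishes for $t<t_c$, by (P1). Also $c\notin\mathcal N$, by Theorem 2(d) applied to $\ell-1$.

For almost every $t>t_c$, the state $v=u^c(t)$ is stable. Testing $\sigma_{t+c}(v)\le1$ with $\varphi$ gives
$$\int\chi(v)\varphi\ge(t-t_c)\int\varphi>0.$$
Hence $\|v\|_\infty>1$, and (5) gives $\|v\|_1\ge c_0>0$.

For a discrete process, let $s=t-t_c>0$ and $V=\sum_{t_n\le t}\|U_n-U_{n-1}\|_1$. Compare $U_n$ with $U_{n-1}$ in (2) and sum. This gives
$$\tfrac\mu2\sum_{t_n\le t}\|U_n-U_{n-1}\|_2^2\le sV.$$
For the uniform step $\tau$, at most $1+s/\tau$ terms are nonzero. By Cauchy–Schwarz,
$$\|X(t)\|_1\le V\le\frac{2\pi s(s+\tau)}{\mu\tau}.$$

If $\tau\le\mu$, the right side is at most $c_0/2$ for $s\le c_1\sqrt{\mu\tau}$, with $c_1>0$ fixed. So the error is at least $\frac12c_0c_1\sqrt{\mu\tau}$ for small $\mu\tau$. Letting $\tau\to0$ with $\mu\tau=\varepsilon$ gives the same bound with $\sqrt\varepsilon$.

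If $\mu<\tau$, then $\rho\le2\tau$. Choose a partition in which $t_c$ is the midpoint of a step of length $\tau$. The error is then at least $c_0\tau/2$.

**(iii)** Let $\alpha=0$, $T=2$ and $\ell=\gamma(t)\varphi$, with $|\gamma|\le1$. We use the classical parabolic comparison principle. Comparison with large multiples of $\pm x(\pi-x)$ gives $|u_\varepsilon|\le A\varphi$, with $A$ independent of $\gamma$ and $\varepsilon$. Moreover, $a(t)\varphi$ is a subsolution whenever $a\le1$ and $\varepsilon a'\le\gamma$.

Let $n_1=2$ and $n_{k+1}=4^kn_k$. Let $I_k=[0,1]$ for even $k$ and $I_k=[1,2]$ for odd $k$. Divide $I_k$ into $n_k$ equal cells, and let $r_k=(-1)^i$ on the $i$-th cell. Let $P_k$ be the union of the initial fractions $4^{-k}$ of these cells.

Choose a smooth $\gamma_k$ supported in the interior of $P_k$, with $r_k\gamma_k\ge0$ and $\int|\gamma_k|=m_k$ on each cell. Take $m_k\downarrow0$ so fast that $\gamma=\sum\gamma_k$ is smooth, $|\gamma|\le1$, and
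$$2\sum_{j\ge k+2}n_jm_j\le\frac{m_{k+1}}{A+1}.$$
The set $Z=[0,2]\setminus\bigcup_kP_k$ has measure at least $2/3$ in each of the two unit intervals.

Given a small $\varepsilon$, choose $k$ with $m_{k+1}\le(A+1)\varepsilon\le m_k$. Consider a cell of generation $k$ whose interior meets $Z$. By the choice of the $n_j$, every $\gamma_j$ with $j<k$ vanishes on this cell, and so does $\gamma_{k+1}$.

If $r_k=1$ on the cell, start from $a=-A$ at its left endpoint and solve
$$a'=(A+1)\frac{\gamma_k}{m_k}-\frac{|\gamma-\gamma_k|}{\varepsilon}.$$
Then $a\le1$ and $\varepsilon a'\le\gamma$, and $a\ge1/2$ after the initial fraction of the cell. The case $r_k=-1$ is symmetric. Therefore
$$r_k(t)\,u_\varepsilon(t)\ge\varphi/2\qquad\text{for almost every }t\in Z\cap I_k,$$
and hence $\int_{Z\cap I_k}\int_\Omega r_ku_\varepsilon\ge2/3$.

As $\varepsilon\to0$ we have $k\to\infty$, and $r_k\mathbf 1_{I_k}\to0$ weakly-$*$. Along an $L^1(Q)$-convergent sequence these integrals would tend to zero. So no such sequence exists. $\square$
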